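\documentclass[a4paper,11pt]{article}
\usepackage[margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\MEW}{\ensuremath{\mathsf{MEW}}}
\newcommand{\OPT}{\ensuremath{\mathsf{OPT}}}
\newcommand{\EW}{\mathrm{EW}}
\newcommand{\cP}{\mathcal P}

\title{Settling the Approximability of Max-Min Allocation\\ with Bi-valued Additive Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the allocation of indivisible goods so as to maximize the smallest utility, when valuations are additive and every good is worth $p$ or $q$ to each agent, for coprime integers $q>p>0$. Vu, Nguyen, Elbassioni, and Rothe recently solved the case $p=2$ exactly. They placed the best approximation factor for general $p$ between $12/11$ and $\sqrt{3/2}$ and left this gap open. We close it with a deterministic polynomial-time $12/11$-approximation, which is optimal unless $\mathrm P=\mathrm{NP}$. The algorithm is exact for $p\le2$, and for $p=3$ it attains the optimal factor $3q/(3q-1)$ for every $q$. Its main ingredient is a bicriteria packing theorem: if $\beta$ agents can simultaneously receive four desired goods each, then one can find in polynomial time $\beta$ agents who simultaneously receive three desired goods each.
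\end{abstract}

\section{Introduction}

A basic task in fair division is to distribute $m$ indivisible goods among $n$ agents so that the least satisfied agent is as well off as possible. The utility of that agent is the \emph{egalitarian welfare} of the allocation, and the problem of maximizing it is denoted by $\MEW$. For unrestricted additive valuations, the known algorithms and hardness results are far apart. This has directed attention to valuations that use only a few distinct values.

In a \emph{bi-valued} instance, each agent marks the goods it particularly likes. These are worth $q$ to it, and all other goods are worth $p$, where $q>p>0$ are coprime. Such preferences are easy to elicit, but $\MEW$ is already NP-hard for them when $p\ge3$. In this work we determine how well bi-valued instances can be approximated.

\subsection{Related work}

For general additive valuations, $\MEW$ has an $\tilde O(m^\varepsilon)$-approximation for each fixed $\varepsilon>0$~\cite{CCK}, and every factor below $2$ is NP-hard~\cite{BD}. Chan, Tang, and Wu~\cite{CTW} studied two positive values together with the value zero, which is a different problem from ours. For bi-valued instances with $p=1$, Cousins, Viswanathan, and Zick~\cite{CVZ} gave an exact algorithm, even for submodular valuations. The complexity of Nash welfare on bi-valued instances was classified by Akrami et al.~\cite{Akrami}.

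The closest work is that of Vu, Nguyen, Elbassioni, and Rothe~\cite{VNER}. They solved the case $p=2$ by weighted matching, and derived a $\sqrt{3/2}$-approximation by rounding $q/p$ to a multiple of $1/2$. They also proved that factors below $pq/(pq-1)$ are NP-hard for $p\ge3$. We know of no later improvement of these bounds. We use their cost function, their pair-slot gadget, and their hardness theorem. A continuous relaxation similar to that of our Lemma~\ref{lem:convex} appears in Zhang's work on maximin shares~\cite{Zhang}.

Our packing algorithm builds on local search for set packing. Improvements of logarithmic size go back to Berman and F\"urer~\cite{BF} and Halld\'orsson~\cite{Hal}. Sviridenko and Ward~\cite{SW} and Cygan~\cite{Cygan} showed how to find them by color coding~\cite{AYZ}, and one of our three moves is adapted from~\cite{SW}. These algorithms keep the sets intact and lose a constant factor in their number. Davies, Guruswami, and Ren~\cite{DGR} studied a bicriteria version, in which both the number of sets and their sizes may decrease. For $\MEW$ we cannot afford to lose even one set, since a single badly served agent determines the welfare.

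\subsection{Our contributions}

Table~\ref{tab} compares our results with the earlier bounds.
\begin{enumerate}
\item We give a $12/11$-approximation for all bi-valued additive instances (Theorem~\ref{thm:main}). This matches the hardness for the values $\{3,4\}$ and closes the gap left in~\cite{VNER}.
\item The algorithm also has a guarantee that depends on $q/p$, and its additive error is at most $p-1$. The former contains the exact result of~\cite{VNER} for $p=2$, and it is optimal for every pair $\{3,q\}$.
\item We prove that relaxing a demand of four goods to three makes it possible to serve the optimal number of agents in polynomial time (Theorem~\ref{thm:pack}).
\end{enumerate}

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}llll@{}}
\toprule
Values & NP-hard below~\cite{VNER} & Previous factor & This paper\\
\midrule
$p\le2$ & -- & $1$~\cite{CVZ,VNER} & $1$\\
$p=3$ & $3q/(3q-1)$ & $\sqrt{3/2}$~\cite{VNER} & $\mathbf{3q/(3q-1)}$\\
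all $p,q$ & $12/11$ & $\sqrt{3/2}\approx1.225$~\cite{VNER} & $\mathbf{12/11\approx1.091}$\\
\bottomrule
\end{tabular}
\caption{Approximability of $\MEW$ with $\{p,q\}$-additive valuations. Bold entries are new.}
\label{tab}
\end{table}

\section{Preliminaries}

An instance has a set $N$ of $n$ agents, a set $M$ of $m$ goods, and a set $H_i\subseteq M$ of \emph{high} goods for each agent $i$. The agent values $S\subseteq M$ at $v_i(S)=p|S|+(q-p)|S\cap H_i|$. For an allocation $A$, that is, a partition $(A_i)_{i\in N}$ of $M$, put $\EW(A)=\min_i v_i(A_i)$. The largest such value is $\OPT$. A $\rho$-approximation returns an allocation with $\EW(A)\ge\OPT/\rho$. We abbreviate $S\cup\{z\}$ by $S+z$ and $S\setminus\{z\}$ by $S-z$.

\begin{theorem}[{\cite[Theorem 2]{VNER}}]\label{thm:hard}
Let $q>p\ge3$ be coprime and $\rho<pq/(pq-1)$. Unless $\mathrm P=\mathrm{NP}$, there is no polynomial-time $\rho$-approximation for $\MEW$ with values in $\{p,q\}$.
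\end{theorem}

We use polynomial-time algorithms for maximum-weight matching and maximum flow~\cite{LP}. We also use perfect hash families~\cite{AYZ}: given a set $\Omega$ and an integer $\kappa$, one can list in time $2^{O(\kappa)}|\Omega|^{O(1)}$ colorings of $\Omega$ with $\kappa$ colors such that each subset of size at most $\kappa$ is colored injectively by one of them.

\section{An Optimal Approximation Algorithm}\label{sec:main}

Let $r=q/p$, let $d$ be the distance from $r$ to the nearest integer, and put $\gamma=d(1-2d)/r$.

\begin{theorem}\label{thm:main}
For $\{p,q\}$-additive valuations, one can compute deterministically, in time polynomial in $n$, $m$, and $\log q$, an allocation $A$ with
\[
\EW(A)\ \ge\ \max\left\{\tfrac{11}{12}\,\OPT,\ (1-\gamma)\,\OPT,\ \OPT-(p-1)\right\}.
\]
\end{theorem}

We have $\gamma=0$ for $p\le2$ and $\gamma=1/(3q)$ for $p=3$. Together with Theorem~\ref{thm:hard}, this gives the following.

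\begin{corollary}
Unless $\mathrm P=\mathrm{NP}$, the best polynomial-time approximation factor for bi-valued additive instances is exactly $12/11$. For values $\{3,q\}$ with $q>3$ and $3\nmid q$, it is exactly $3q/(3q-1)$.
\end{corollary}

Divide all values by $p$, so that they become $1$ and $r=1+\delta$. Write $\delta=a+f$, where $a$ is an integer and $0\le f<1$. The optimum is one of the numbers $t+\delta k$ with integers $0\le k\le t\le m$. We run the procedures below for each of these targets $T$, discard the runs that fail, and return the best allocation found. In the analysis we may thus assume that $T=\OPT>0$.

Following~\cite{VNER}, we count how many goods an agent needs as a function of its number of high goods. This function makes an extra drop at certain positions. We move these positions earlier, far enough for the problem to become tractable, and bound the resulting loss in utility.

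\subsection{The cost function and its steps}

Let $K=\lceil T/r\rceil\le m$. Let $\cP$ be the set of vectors $x\in\{0,\dots,K\}^N$ for which there are disjoint sets $X_i\subseteq H_i$ with $|X_i|=x_i$. The set $\cP$ is closed downwards, and membership is a bipartite matching problem. The augmentation property of the transversal matroid on $K$ copies of each agent gives
\begin{equation}\label{eq:aug}
x,x'\in\cP\quad\Longrightarrow\quad\text{some }y\in\cP\text{ has }x\le y\le\max(x,x')\text{ and }\textstyle\sum_i y_i\ge\sum_i x'_i,
\end{equation}
where the maximum is taken coordinatewise. Define the \emph{cost function}
\[
\Phi(k)=\max\{k,\lceil T-\delta k\rceil\}\qquad(0\le k\le K).
\]

\begin{lemma}[{cf.~\cite[Lemma 2]{VNER}}]\label{lem:cost}
Some $x^*\in\cP$ satisfies $\sum_i\Phi(x_i^*)\le m$. Conversely, given $x\in\cP$ and integers $t_i\ge x_i$ with $\sum_it_i\le m$, one can find an allocation in which each agent $i$ has value at least $t_i+\delta x_i$.
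\end{lemma}

\begin{proof}
For an optimal allocation $A$, put $x_i^*=\min\{K,|A_i\cap H_i|\}$. If $x_i^*=K$, then $|A_i|\ge K=\Phi(K)$. Otherwise $|A_i|+\delta x_i^*\ge T$, so again $|A_i|\ge\Phi(x_i^*)$. For the converse, give each agent its $x_i$ high goods, fill its bundle up to size $t_i$, and distribute the rest arbitrarily.
\end{proof}

Large targets can be handled by dropping the ceiling from $\Phi$.

\begin{lemma}\label{lem:convex}
An allocation with welfare greater than $T-1$ can be found in polynomial time.
\end{lemma}

\begin{proof}
The function $\psi(k)=\max\{k,T-\delta k\}$ is convex and at most $\Phi(k)$. Give agent $i$ slot vertices $1,\dots,K$, and join slot $k$ to each good of $H_i$ with weight $\psi(k-1)-\psi(k)$. These weights are nonincreasing in $k$, so a maximum-weight matching yields an $x\in\cP$ minimizing $\sum_i\psi(x_i)$. The minimum is at most $m$. Apply Lemma~\ref{lem:cost} with $t_i=\lfloor\psi(x_i)\rfloor$.
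\end{proof}

For $k<K$ we have $\Phi(k)=\lceil T-\delta k\rceil\ge k+1$, while $\Phi(K)=K\ge\lceil T-\delta K\rceil$. Hence the \emph{marginal saving} $\Phi(k-1)-\Phi(k)$ lies in $\{a,a+1\}$ for $k<K$, and in $\{0,\dots,a+1\}$ for $k=K$. Call $k$ a \emph{step} if its marginal saving is $a+1$. Let $k_1<\dots<k_J$ be the steps, and put
\[
\theta=T-\lceil T\rceil+1\in(0,1],\qquad u_j=\theta+j-1.
\]
When $J\ge1$, we write $\ell=k_J$ and $u=u_J$. Note that $u\le J$.

\begin{lemma}\label{lem:steps}
If $J\ge1$, then $f>0$, $k_j=\lceil u_j/f\rceil$ for $1\le j\le J$, and
\[
\lceil T\rceil\ge(a+1)\ell+J,\qquad T\ge(a+1)\ell+u\ge ur/f .
\]
In particular, consecutive steps differ by $\lfloor1/f\rfloor$ or $\lceil1/f\rceil$.
\end{lemma}

\begin{proof}
If $K$ is a step, then $\Phi(K)=\lceil T-\delta K\rceil$, since the ceiling drops by at most $a+1$. Thus
\begin{equation}\label{eq:phi}
\Phi(k)=\lceil T-\delta k\rceil=\lceil T\rceil-ak-|\{j:k_j\le k\}|\qquad(0\le k\le\ell).
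\end{equation}
So $k_j$ is the least $k$ with $T-fk\le\lceil T\rceil-j$, that is, with $fk\ge u_j$. The bound on $\lceil T\rceil$ is the inequality $\Phi(\ell)\ge\ell$. The bounds on $T$ follow from $T=\lceil T\rceil-J+u$ and $\ell\ge u/f$.
\end{proof}

\begin{definition}[Schedules]
A \emph{schedule} is a sequence $h$ of integers $h_1<\dots<h_J$ with $h_j\le k_j$. Its \emph{cost function} and its \emph{loss} are
\[
\Phi_h(k)=\Phi(k)-|\{j:h_j\le k<k_j\}|,\qquad L(h)=\max\{0,\ u_1-fh_1,\ \dots,\ u_J-fh_J\}.
\]
To \emph{solve} $h$ is to find an $x\in\cP$ with $\sum_i\Phi_h(x_i)\le m$.
\end{definition}

\begin{lemma}\label{lem:loss}
A solution of $h$ yields an allocation with welfare at least $T-L(h)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cost}, it suffices to show that $\Phi_h(k)\ge k$ and $\Phi_h(k)+\delta k\ge T-L(h)$ for all $k$. This is clear if $J=0$ or $k\ge\ell$, because then $\Phi_h(k)=\Phi(k)$. Let $k<\ell$, and let $j$ be the number of entries of $h$ that are at most $k$. By~\eqref{eq:phi}, $\Phi_h(k)=\lceil T\rceil-ak-j\ge\Phi(\ell)>k$. Moreover, $\Phi_h(k)+\delta k=\lceil T\rceil-j+fk$. This is at least $T$ if $j=0$, and at least $T-u_j+fh_j$ otherwise.
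\end{proof}

\subsection{Reduction to maximum-weight matching}

A schedule is \emph{paired} if, for some $s\in\{0,\dots,J\}$, it has $h_j=\max\{j,2j-s\}$ for all $j$. We solve these schedules with the pair slots of~\cite{VNER}.

\begin{lemma}\label{lem:match}
Paired schedules can be solved in polynomial time.
\end{lemma}

\begin{proof}
The marginal savings of $\Phi_h$ consist of $s$ \emph{lead} terms $a+1$, then $J-s$ \emph{pairs} $(a,a+1)$, and then a possibly empty \emph{tail}. All tail terms equal $a$, except that the last may be smaller. Create a vertex for each good, and $K$ slot vertices for each agent $i$, all adjacent to the goods of $H_i$. The edges at a lead or tail slot have the corresponding term as their weight. The two slots of a pair are joined to goods with weight $a+1$ and to each other with weight $1$. A pair holding $0$, $1$, or $2$ goods therefore contributes at best $1$, $1+a$, or $2+2a$.

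Suppose that $k$ goods are matched to the slots of one agent. Its best contribution is $J-s+ak$, plus the number of filled leads and full pairs, minus the shortfall of the last tail slot if that slot is used. Filling $j$ leads and pairs in total requires at least $h_j$ goods, and the shortfall is unavoidable only if $k=K$. It is thus optimal to fill the slots in order, which gives $J-s+\Phi_h(0)-\Phi_h(k)$. Consequently, a maximum-weight matching minimizes $\sum_i\Phi_h(x_i)$ over $\cP$. The minimum is at most $m$, since $\Phi_h\le\Phi$.
\end{proof}

\begin{lemma}\label{lem:gamma}
Some paired schedule has loss at most $\gamma T$.
\end{lemma}

\begin{proof}
If $J=0$, the empty schedule has no loss. Otherwise, by Lemma~\ref{lem:steps}, it suffices to bound the loss by $d(1-2d)u/f$.

\emph{Case $f\ge1/2$.} Here $k_1\le2$ and consecutive steps differ by at most $2$. So $s=2J-\ell$ lies in $\{0,\dots,J\}$, and $k_j\ge\max\{j,\ell-2(J-j)\}=h_j$. The quantity $u_j-fh_j$ increases up to $j=s$ and does not increase afterwards; if $s=0$, read $h_0=0$. Using $\ell\ge u/f$ and $J\ge u$, we bound it by
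\[
u_s-fs=u-(1-f)\ell-(2f-1)J\le(1-f)(2f-1)\,u/f .
\]
This is the claim, as $d=1-f$.

\emph{Case $f<1/2$.} Now $d=f$, and consecutive steps differ by at least $2$. Take $h_j=2j$ if $k_1\ge2$, and $h_j=2j-1$ if $k_1=1$. In both cases $u_j-fh_j$ is largest at $j=J$. In the first case it equals $u-2fJ\le(1-2f)u$. In the second case $\theta\le f$, and it equals $(\theta-f)+(1-2f)(J-1)\le(1-2f)u$.
\end{proof}

\subsection{A greedy algorithm for $r<2$}

If $a=0$, then $\Phi(k)=\lceil T\rceil-|\{j:k_j\le k\}|$ and $\Phi_h(k)=\lceil T\rceil-|\{j:h_j\le k\}|$ for all $k\le K$. To solve $h$, it then suffices that the agents reach as many entries of $h$ in total as they reach steps under $x^*$.

\begin{lemma}\label{lem:greedy}
Let $a=0$ and $k_0=0$. A schedule $h$ can be solved in polynomial time if, for some $\lambda>0$,
\begin{equation}\label{eq:greedy}
h_{j'}-k_j\ \le\ \lambda(j'-j)\ \le\ k_{j'}-h_{j+1}+1\qquad\text{for all }0\le j<j'\le J.
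\end{equation}
\end{lemma}

\begin{proof}
Each agent has a level $j_i\in\{0,\dots,J\}$. Its demand $x_i$ is $0$ at level $0$ and $\max\{h_{j_i},0\}$ otherwise. Start with all levels at $0$, and raise levels one at a time for as long as this keeps $x$ in $\cP$.

Let $j_i^*$ be the number of steps that are at most $x_i^*$, and put $x'_i=k_{j_i^*}$. Then $x'\in\cP$. Take $y$ from~\eqref{eq:aug}. We claim that $y_i-x'_i\le\lambda(j_i-j_i^*)$ for every $i$. If $j_i=j_i^*$, then $y_i\le x'_i$. If $j_i>j_i^*$, the claim follows from $y_i\le\max\{x_i,x'_i\}$ and the left inequality in~\eqref{eq:greedy}. If $j_i<j_i^*$, then $y_i\le h_{j_i+1}-1$, because the level of $i$ cannot be raised, and the right inequality applies. Summing over the agents gives $\sum_ij_i\ge\sum_ij_i^*$.
\end{proof}

\begin{example}
Let $r=5/4$ and $T=5$. Then $(\Phi(0),\dots,\Phi(4))=(5,5,5,5,4)$, and the only step is $k_1=4$. Lemmas~\ref{lem:match} and~\ref{lem:greedy} apply only if $h_1\le2$. The loss is then at least $1/2$, which gives the factor $10/9$. To reach $12/11$ we need $h_1=3$. This schedule is the subject of Section~\ref{sec:pack}.
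\end{example}

\subsection{Choosing the schedule}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:convex} gives the additive bound, since the unscaled utilities are integers. Lemmas~\ref{lem:loss}--\ref{lem:gamma} give the bound $(1-\gamma)\OPT$. It remains to obtain a loss of at most $T/12$.

If $T\ge12$, Lemma~\ref{lem:convex} suffices. If $r\ge3/2$, then $\gamma\le1/(8r)\le1/12$. If $4/3\le r<3/2$, then $\gamma=f(1-2f)/(1+f)\le1/12$, because $(3f-1)(8f-1)\ge0$. If $J=0$, there is no loss. We may therefore assume that
\[
T<12,\qquad a=0,\qquad 0<f<1/3,\qquad J\ge1 .
\]
By Lemma~\ref{lem:steps}, consecutive steps differ by at least $3$, and $\ell+J\le12$. Hence $J\le3$. From $u_j\le fk_j$, $T\ge\ell+u$, and $u\le J$ we get, for every schedule with $h_J\ge0$,
\begin{equation}\label{eq:last}
u_j-fh_j\le\frac{k_j-h_j}{3}\qquad\text{and}\qquad\frac{u-fh_J}{T}\le\frac{J(\ell-h_J)}{\ell(\ell+J)} .
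\end{equation}

\emph{Case $J=1$.} If $\ell\le2$, the schedule $h_1=\ell$ is paired and has no loss. If $\ell=4$, Theorem~\ref{thm:pack} below solves $h_1=3$, whose loss is at most $T/20$. Otherwise use Lemma~\ref{lem:greedy} with $h_1=\lambda=\lceil\ell/2\rceil$. By~\eqref{eq:last}, $L(h)/T\le\lfloor\ell/2\rfloor/(\ell(\ell+1))$, which is at most $1/12$ for $\ell=3$ and for $\ell\ge5$.

\emph{Case $J=2$ and $k_1=1$.} Use the paired schedule $(1,3)$. As $\theta\le f$, the first entry causes no loss, and $u\le1+f$. Since $T\ge u(1+f)/f$,
\[
\frac{u-3f}{T}\le\Bigl(1-\frac{3f}{u}\Bigr)\frac f{1+f}\le\frac{f(1-2f)}{(1+f)^2}\le\frac1{12}.
\]
The last inequality is equivalent to $(5f-1)^2\ge0$.

\emph{Case $J=2$, $k_1\ge2$, and $\ell\in\{5,6\}$.} The schedule $(1,4)$ satisfies~\eqref{eq:greedy} with $\lambda=2$. Since $3f<1$, its second entry determines the loss. By~\eqref{eq:last}, $L(h)/T\le2(\ell-4)/(\ell(\ell+2))\le1/12$.

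\emph{Case $J=2$, $k_1\ge2$, and $7\le\ell\le10$.} The schedule $(\min\{k_1,4\}-2,\,5)$ satisfies~\eqref{eq:greedy} with $\lambda=3$. For its second entry, $(u-5f)/T\le2(\ell-5)/(\ell(\ell+2))\le1/12$, because $(\ell-10)(\ell-12)\ge0$. If $k_1>4$, then $h_2-h_1=3$, and the second entry determines the loss. If $k_1\le4$, then $u_1-fh_1\le2/3$, which suffices since $T\ge\ell+u>8$.

\emph{Case $J=3$.} Here $\ell\le9$, so $3j-2\le k_j\le3j$ for $0\le j\le3$. It follows that $h_j=k_j-2$ satisfies~\eqref{eq:greedy} with $\lambda=3$. The loss is at most $2/3$, while $T>9$.
\end{proof}

\section{A Polynomial-time Algorithm for Relaxed Packing}\label{sec:pack}

This section uses only the sets $H_i$. Let $\beta$ be the largest number of agents that can be given four high goods each, with no good used twice.

\begin{theorem}\label{thm:pack}
One can find, in deterministic polynomial time, at least $\beta$ agents and pairwise disjoint sets of three high goods for them.
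\end{theorem}

We use local search. Agents may hold a fourth good, which serves to measure progress when their number does not grow. A \emph{packing} consists of a set $I$ of \emph{active} agents with disjoint bundles $V_i\subseteq H_i$ of size three or four. An active agent, its bundle, and its goods are called \emph{small} or \emph{large} accordingly. All other goods are \emph{free}. To \emph{shrink} a large bundle is to remove one good from it. The \emph{score} of a packing is the pair ($|I|$, number of large agents), ordered lexicographically.

\subsection{The local search}

Let $c=400$. We start from the empty packing and repeatedly apply the first of three moves that raises the score. There are at most $(n+1)^2$ iterations, and each move will be found in polynomial time.

\paragraph{Move 1 (exchange).} Change the bundles of at most $c$ agents, possibly activating or deactivating them. All such changes can be enumerated.

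\medskip
The next move passes goods along chains of arbitrary length. The \emph{exchange digraph} has the free and large goods as vertices. Let $i$ be large, $x\in V_i$, and $z\notin V_i$. There is an arc $z\to x$ with \emph{label} $b$ whenever $V_i-x+z\subseteq H_b$ and either $b=i$ (an \emph{inner} arc) or $b$ is inactive (an \emph{outer} arc). We say that this arc \emph{enters} $V_i$.

\begin{definition}[Linkages]
A \emph{linkage} to a set $X$ of goods is a family of vertex-disjoint paths in the exchange digraph that start at free goods and whose set of last vertices is $X$. Paths of length zero are allowed. A linkage is \emph{clean} if its outer arcs have distinct labels, and no bundle entered by one of its outer arcs is entered by another of its arcs.
\end{definition}

To \emph{shift} a clean linkage, take each of its arcs $z\to x$, replace $x$ by $z$ in the bundle it enters, and give that bundle to its label. The result is a packing of the same score in which $X$ is free. The following lemma, proved in the appendix, shows that cleanness need not be enforced. This is what allows us to search by maximum flow.

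\begin{lemma}\label{lem:clean}
If Move~1 cannot raise the score, then every linkage is clean.
\end{lemma}

\paragraph{Move 2 (shift and exchange).} Try all $X,Y\subseteq M$ and $W\subseteq N$ of size at most $c$ each. Delete from the exchange digraph the goods of $Y$, and all outer arcs that have a label in $W$ or enter the bundle of an agent in $W$. Compute one linkage to $X$ in what remains, if there is one. Shift it and try Move~1. Undo the shift if the score cannot be raised.

\medskip
For the last move, a \emph{route} is a path of inner arcs with one to four goods. A \emph{link} consists of an inactive agent $b$, two goods of $H_b$ in different small bundles, and a route ending in $H_b$. We regard it as an edge between the two small agents. Its at most eight \emph{resources} are $b$, the two small goods, the goods of the route, and the owner of the route's first good, if that good is not free.

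\paragraph{Move 3 (augmentation by links).} Use Lemma~\ref{lem:links} to look for resource-disjoint links that outnumber their endpoints. Deactivate the endpoints, remove the first good of each route from its bundle, and shift along the routes. Each large bundle decreases in size by at most one, and the last goods of the routes become free. Now activate the agent of each link with its three goods. This increases $|I|$.

\begin{lemma}\label{lem:links}
Suppose that some set of resource-disjoint links has more than $1.02$ times as many links as endpoints. Then resource-disjoint links that outnumber their endpoints can be found in polynomial time.
\end{lemma}

The proof follows~\cite{BF,SW} and is also in the appendix.

\subsection{Trails and tokens}

Consider the final packing, and suppose for a contradiction that $|I|<\beta$. Fix a set $I^*$ of $\beta$ agents with disjoint sets $B_b\subseteq H_b$ of size four, and let $U$ be the union of these sets. We define a digraph $D$ on $M$ that is used only in the analysis.
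\begin{itemize}
\item For each large $i\in I^*$, fix a bijection $\pi_i:B_i\setminus V_i\to V_i\setminus B_i$, and add the arcs $z\to\pi_i(z)$ with label $i$.
\item Call an inactive agent $b\in I^*$ a \emph{relay} if $|B_b\cap V_i|=3$ for some large $i\notin I^*$. In this case add an arc with label $b$ from the good in $B_b\setminus V_i$ to the good in $V_i\setminus B_b$.
\end{itemize}
Each relay belongs to one bundle, and each bundle has at most one relay. So all in-degrees and out-degrees in $D$ are at most one, and no arc enters a free good. From each free good of $U$, follow $D$ as far as possible. We call the resulting paths \emph{trails}. They contain only free and large goods, and they form a linkage.

Suppose that a trail ends at a good $x\in B_b$. Then $b$ is neither large nor a relay, because each good of such a set $B_b$ either has an outgoing arc, or is large and has no incoming arc. Nor is $b$ small, since Move~2 with $X=\{x\}$ would make it large. Hence $b$ is inactive and not a relay. We call $b$ a \emph{terminal} and $x$ a \emph{token} of $b$. No arc of $D$ leaves a good of $B_b$, so every trail good in $B_b$, and in particular every free good in $B_b$, is a token.

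\begin{lemma}\label{lem:tokens}
There are more tokens than small agents.
\end{lemma}

\begin{proof}
Let $\sigma$ be the number of small agents, and let $w$ be the number of goods outside $U$ that are not free. There are $4\beta-(4|I|-\sigma-w)>\sigma+w$ trails, and at most $w$ of them end outside $U$.
\end{proof}

For a terminal $b$, call the large goods of $B_b$ that are not tokens \emph{anchored}, and call their owners the \emph{anchors} of $b$. The next lemma lets us treat a bounded number of tokens as if they were free.

\begin{lemma}\label{lem:free}
For every set $S$ of at most $100$ terminals, Move~2 tries a shift after which the tokens of $S$ are free, the agents of $S$ are inactive, and the small bundles are unchanged. Moreover, the anchors of $S$ are still large and hold the anchored goods of $S$. We may also prescribe one more large good, not on a trail, that stays in its bundle.
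\end{lemma}

\begin{proof}
Let $X$ be the tokens of $S$. Let $Y$ consist of the anchored goods of $S$ and the prescribed good, and let $W$ consist of $S$ and its anchors. The trails avoid $Y$, and their outer arcs are labelled by relays, which are not in $W$. A bundle entered by such an arc consists of a trail good and three goods of a relay's set, so its owner is not an anchor. Thus the trails ending in $X$ survive the deletions of Move~2, and some linkage is found. Whichever linkage this is, its shift has the stated properties.
\end{proof}

Since the packing is final, no exchange raises the score after such a shift. In particular, the numbers of tokens and of anchors of a terminal sum to at most two. Otherwise the terminal could obtain three goods from its tokens and by shrinking its anchors. This leaves five types of terminals $b$. For each type we designate certain small goods as the \emph{ports} of $b$.
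\begin{enumerate}[label=(\roman*)]
\item One token and three small goods in three different bundles. All three are ports.
\item One token and three small goods, some two of them in a common bundle. Two such goods are the ports.
\item Two tokens and two small goods. Both small goods are ports.
\item One token and one or two anchored goods, with a single anchor. The remaining goods are small and are the ports.
\item One token and three anchored goods, with a single anchor $i$. The ports are the preimages of the anchored goods under $\pi_i$.
\end{enumerate}

Type (v) needs justification. Suppose that $i\notin I^*$. As $b$ is not a relay, $V_i=B_b$. But then no arc of $D$ enters $V_i$, and $b$ has no token. So $i\in I^*$, and the preimages are defined. A preimage $z$ is not on a trail, since $\pi_i(z)$ is not; in particular, it is not free. If $z$ were large, we could prescribe it in Lemma~\ref{lem:free}, shrink its bundle, and give $z$ to $i$. Then $b$ could take its token and two anchored goods, raising the score. Hence $z$ is small.

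Different terminals have disjoint sets of ports. Indeed, the ports lie in $B_b$ for types (i)--(iv) and in $B_i$ for type (v), and an agent anchors at most one terminal of type (v). We call terminals of type (i) \emph{ordinary} and all others \emph{special}.

\begin{lemma}[Activation]\label{lem:act}
After the shift of Lemma~\ref{lem:free}, the following hold for the terminals of $S$.
\begin{enumerate}[label=(\alph*),nosep]
\item A terminal can be activated once two of its ports are freed, without reducing the size of any large bundle.
\item A special terminal can be activated once a small agent holding one of its ports is deactivated. At most its anchor, if it has one, decreases in size, and only by one.
\item Activations of different terminals can be combined, provided that those using (b) have no common anchor.
\end{enumerate}
Moreover, no two terminals that each have only one port share an anchor.
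\end{lemma}

\begin{proof}
A freed port gives the terminal one good of $B_b$. For types (i)--(iv) this is the port itself. For type (v), the anchor $i$ takes the port $z$ and hands over $\pi_i(z)$. Together with a token, this proves (a). For (b), type (ii) obtains both ports, and type (iii) uses one port and both tokens. Types (iv) and (v) use one port, the token, and one further anchored good. Different terminals use different goods, which gives (c).

A terminal with only one port has type (iv) and two anchored goods. If two such terminals shared an anchor, we could apply Lemma~\ref{lem:free} to them, deactivate the anchor, and activate both.
\end{proof}

\subsection{The counting argument}

\begin{lemma}\label{lem:expand}
The ports of any $o$ ordinary terminals meet at least $1.1\,o$ small bundles.
\end{lemma}

\begin{proof}
We first choose a final segment of each trail as a route, so that no two routes start in the same bundle. Consider the longest final segment that has only inner arcs. If it has at most four goods, take all of it. It starts either at a free good or at the head of an outer arc. In the latter case, it starts in the bundle of an agent outside $I^*$, and this bundle contains no other trail good.

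On each remaining trail, the last four goods are heads of inner arcs, so they lie in bundles of agents of $I^*$. Any $t$ of these trails supply $4t$ such goods, which meet at least $t$ bundles. By Hall's theorem, we can select one of the last four goods of each such trail, all in different bundles. Start the routes there.

Now suppose that the ports of $o$ ordinary terminals meet $s<1.1\,o$ small bundles. Keep each of these bundles independently with probability $3/4$. A terminal has ports in at least two kept bundles with probability $27/32$. In that case the terminal, two such ports, and the route to its token form a link. These links are resource-disjoint. The expected number of links, minus $1.02$ times the expected number of kept bundles, is
\[
\tfrac{27}{32}\,o-0.765\,s\ >\ (0.84375-0.8415)\,o\ >\ 0 .
\]
Some outcome thus satisfies the hypothesis of Lemma~\ref{lem:links}. Then Move~3 applies, a contradiction.
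\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pack}]
Partition the special terminals into \emph{groups}. Those with a common anchor form one group, and a special terminal without an anchor forms a group by itself. A group has at most four tokens. Consider the graph whose nodes are the small agents, the ordinary terminals, and the groups. Join each small agent to the ordinary terminals and the groups that have a port in its bundle.

By Lemma~\ref{lem:tokens}, some component has more tokens than small agents. Let it contain $s$ small agents, $o$ ordinary terminals, and $g$ groups. Lemma~\ref{lem:expand} gives $1.1\,o\le s<o+4g$. Hence
\begin{equation}\label{eq:count}
o<40g,
\end{equation}
and in particular $g\ge1$. We show that Move~2 raises the score.

\emph{Case $g\ge2$.} Suppose that every path between two different groups contains at least $80$ ordinary terminals. For each group, choose a path to another group and mark its first $40$ ordinary terminals. No terminal is marked twice, as this would connect two groups through at most $79$ ordinary terminals. So $o\ge40g$, contrary to~\eqref{eq:count}.

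Hence some two groups are joined by a path whose interior consists of $t\le79$ ordinary terminals and $t+1$ small agents. From each of the two groups, choose a terminal with a port at the neighboring small agent. Apply Lemma~\ref{lem:free} to these $t+2$ terminals, and deactivate the $t+1$ small agents. Activate the ordinary terminals by Lemma~\ref{lem:act}(a) and the two special ones by Lemma~\ref{lem:act}(b). This increases $|I|$.

\emph{Case $g=1$.} By~\eqref{eq:count}, the component has at most $43$ terminals and at most $42$ small agents. Apply Lemma~\ref{lem:free} to all its terminals and deactivate all its small agents, which frees all their ports.

If the group is not a terminal of type (iii), then each terminal has one token, so there are more than $s$ terminals. Activate those with at least two ports by Lemma~\ref{lem:act}(a). The others have distinct anchors and can be activated by Lemma~\ref{lem:act}(b). Again $|I|$ increases.

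If the group is a terminal of type (iii), then there are $o+2>s$ tokens and hence $o+1\ge s$ terminals. Each of them can now take its entire set $B_b$. We have replaced $s$ small agents by at least $\max\{s,1\}$ large ones, so the score increases.

Each of these exchanges involves fewer than $c$ agents, so the packing was not final. This contradiction proves that $|I|\ge\beta$. Shrinking all large bundles completes the algorithm.
\end{proof}

\section{Discussion and Open Problems}

The approximation threshold of max-min allocation with two positive additive values is $12/11$, and $\{3,4\}$ is a hardest pair of values. Our algorithm needs only weighted matching when $q/p\ge4/3$. The local search is used for a single schedule, and its running time is a polynomial of very high degree. A practical algorithm for Theorem~\ref{thm:pack} would therefore be of interest.

We have determined the threshold of an individual pair $\{p,q\}$ only for $p\le3$. For $p\ge4$ it lies between $pq/(pq-1)$ and $\min\{12/11,\,1/(1-\gamma)\}$. We also do not know whether the factor $12/11$ extends to bi-valued submodular valuations. Our proof performs several exchanges in one bundle at the same time, and this step relies on additivity.

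\begin{thebibliography}{99}\small
\bibitem{Akrami} H.~Akrami, B.~R. Chaudhury, M.~Hoefer, K.~Mehlhorn, et al. Maximizing Nash social welfare in 2-value instances: Delineating tractability. \emph{Mathematics of Operations Research}, 2025.
\bibitem{AYZ} N.~Alon, R.~Yuster, and U.~Zwick. Color-coding. \emph{Journal of the ACM}, 42(4), 1995.
\bibitem{BF} P.~Berman and M.~F\"urer. Approximating maximum independent set in bounded degree graphs. In \emph{SODA}, 1994.
\bibitem{BD} I.~Bez\'akov\'a and V.~Dani. Allocating indivisible goods. \emph{SIGecom Exchanges}, 5(3), 2005.
\bibitem{CCK} D.~Chakrabarty, J.~Chuzhoy, and S.~Khanna. On allocating goods to maximize fairness. In \emph{FOCS}, 2009.
\bibitem{CTW} T-H.~H. Chan, Z.~G. Tang, and X.~Wu. On $(1,\epsilon)$-restricted max-min fair allocation problem. arXiv:1611.08060, 2016.
\bibitem{CVZ} C.~Cousins, V.~Viswanathan, and Y.~Zick. Dividing good and great items among agents with bivalued submodular valuations. In \emph{WINE}, 2023.
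\bibitem{Cygan} M.~Cygan. Improved approximation for 3-dimensional matching via bounded pathwidth local search. In \emph{FOCS}, 2013.
\bibitem{DGR} S.~Davies, V.~Guruswami, and X.~Ren. Scheduling problems with constrained rejections. arXiv:2511.00184, 2025.
\bibitem{Hal} M.~M. Halld\'orsson. Approximating discrete collections via local improvements. In \emph{SODA}, 1995.
\bibitem{LP} L.~Lov\'asz and M.~D. Plummer. \emph{Matching Theory}. North-Holland, 1986.
\bibitem{SW} M.~Sviridenko and J.~Ward. Large neighborhood local search for the maximum set packing problem. In \emph{ICALP}, 2013. arXiv:1302.4347.
\bibitem{VNER} T.~N.~A. Vu, T.~T. Nguyen, K.~Elbassioni, and J.~Rothe. Settling the computational complexity of max-min allocation with ternary valuations. arXiv:2610.05237, 2026.
\bibitem{Zhang} Y.~Zhang. Exact MMS allocations under personalized bivalued valuations: Goods and chores. arXiv:2608.15822, 2026.
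\end{thebibliography}

\appendix
\section{Missing proofs from Section~\ref{sec:pack}}

\begin{proof}[Proof of Lemma~\ref{lem:clean}]
Any set of free and large goods, no two of them in the same bundle, can be freed by shrinking. Fix a linkage. We make two observations about its arcs.

\emph{Observation 1. If an outer arc $z\to x$ entering $V_i$ has the same label $b$ as an outer arc entering another bundle $V_{i'}$, then $z\in V_{i'}$.} Otherwise Move~1 could activate $b$ with $z$, a good of $V_i\cap H_b$, and a good of $V_{i'}\cap H_b$.

Say that two arcs \emph{collide} if they enter the same bundle and at least one of them is outer.

\emph{Observation 2. If $z\to x$ and $z'\to x'$ collide at $V_i$ and have labels $b$ and $b'$, then $V_i+z+z'$ can be split into small bundles for two of the agents $i,b,b'$.} Write $V_i=\{x,x',e,e'\}$. If $b\ne b'$, give $\{z,x',e\}$ to $b$ and $\{z',x,e'\}$ to $b'$. If $b=b'$, this agent is inactive. Then give $\{z,z',x\}$ to $b$ and $\{x',e,e'\}$ to $i$.

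In the situation of Observation~2, the goods $z$ and $z'$ lie in a common bundle, since otherwise we could free both and increase $|I|$.

Suppose now that there is a collision at $V_i$. An outer arc entering $V_i$ collides with every other arc entering $V_i$, so all these arcs have their tails in one bundle $V_{i'}$. Choose a path that enters $V_i$. Let $z\to x$ be its first arc doing so, and let $z'\to x'$ collide with this arc. Denote their labels by $b$ and $b'$. As $z$ is not free, it is preceded on its path by an arc $y\to z$, and $y\notin V_i\cup V_{i'}$. The label $b''$ of this arc is none of $i,b,b'$. This is clear if the arc is inner, and it follows from Observation~1 if the arc is outer.

Free $y$, by shrinking if necessary, and replace $V_{i'}$ by the small bundle $V_{i'}-z-z'+y$, owned by $b''$. This frees $z$ and $z'$, so Observation~2 increases $|I|$. At most six agents are involved, contradicting the assumption on Move~1. Hence there are no collisions.

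Finally, suppose that two outer arcs $z\to x$ and $z'\to x'$ have the same label. They enter different bundles $V_i$ and $V_{i'}$, and Observation~1 gives $z\in V_{i'}$ and $z'\in V_i$. The good $z$ is the head of an arc of the linkage, and $z'\to x'$ is the only arc entering $V_{i'}$. So $z=x'$, and symmetrically $z'=x$. The two arcs then form a cycle, which is impossible in a linkage.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:links}]
Put $R=\lfloor\log_{1.02}n\rfloor+1$. Call a walk \emph{useful} if its links are resource-disjoint and each of its two ends also occurs as an interior vertex. A useful walk has more links than distinct vertices. We show that there is a useful walk of length at most $4R+2$, and then how to find a useful walk.

\emph{Existence.} The links in the hypothesis form a multigraph $G$ on at most $n$ vertices. We claim that some subgraph of $G$ contains a ball of radius at most $R$ that spans more edges than vertices. Suppose not, and let $Q_t$ be the ball of radius $t$ around any vertex. Since $1.02^R>n$, some $t<R$ has $|Q_{t+1}|\le1.02|Q_t|$. All edges meeting $Q_t$ lie within $Q_{t+1}$, so there are at most $1.02|Q_t|$ of them. Delete $Q_t$ and repeat. This shows that $G$ has at most $1.02$ times as many edges as vertices, a contradiction.

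In such a ball, take a breadth-first search tree, two edges outside the tree, and the tree paths from their ends to the center. They form a connected multigraph with at most $4R+2$ edges and exactly one more edge than vertices. Delete leaves until none remain. All degrees are then two, except for one vertex of degree four or two vertices of degree three. An Euler walk that begins and ends at the exceptional vertices is useful.

\emph{Search.} There are polynomially many links. Let $\kappa=8(4R+2)=O(\log n)$, and go through a perfect hash family of colorings of $N\cup M$ with $\kappa$ colors. One of them is injective on the resources of the walk above. For each coloring, discard the links whose own resources repeat a color, and guess the two ends of the walk. Build the walk by dynamic programming. A state records the current vertex, the set of colors used, and, for each of the two ends, whether it has occurred as an interior vertex. A transition appends a link whose colors are all unused. There are $O(2^\kappa n)=n^{O(1)}$ states. Every walk that reaches the guessed last vertex with both occurrences recorded is useful, and for some coloring and some guess such a walk exists.
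\end{proof}

\end{document}
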